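\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Asymptotic congruence of multilinear forms\\ and the asymptotic symmetric subrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\unit}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
The asymptotic symmetric subrank of an arbitrary $k$-linear form is expressed through asymptotic subranks of the form and of some of its diagonals, over every field if $k$ is odd and over every field that is not formally real if $k$ is even. In particular, it equals the asymptotic subrank for all complex tensors, so a conjecture of Christandl, Fawzi, Ta, and Zuiddam is false over $\mathbb C$. For each $k\ge3$, the fields over which the two invariants can differ are determined.
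\end{abstract}

\section{Introduction}

We compare two ways of transforming high tensor powers of a $k$-linear form: by one linear substitution in all arguments, as in congruence, and by $k$ independent substitutions, as in equivalence. We obtain
\begin{itemize}
\item[(i)] a formula for the asymptotic symmetric subrank,
\item[(ii)] a way to replace independent substitutions by a single one at the cost of a bounded number of tensor factors, and
\item[(iii)] the list of fields over which the asymptotic symmetric subrank can be less than the asymptotic subrank.
\end{itemize}

Let $\F$ be a field of characteristic $p\ge0$, let $k\ge2$, and let $f$ be a $k$-linear form on a finite dimensional space $V$ over $\F$. Write $f^n$ for the tensor power of $f$ on $V^{\otimes n}$. If
\begin{equation}\label{res}
g(x_1,\dots,x_k)=f(S_1x_1,\dots,S_kx_k)
\end{equation}
for some linear maps $S_i$, not necessarily invertible, then we write $g\le f$. If one can take $S_1=\dots=S_k$, then we write $g\le_s f$. The \emph{unit form} on $\F^r$ is
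\[
\unit r(x_1,\dots,x_k):=\sum_{j=1}^r x_1(j)\cdots x_k(j).
\]
The \emph{subrank} $Q(f)$ and the \emph{symmetric subrank} $Q_s(f)$ are the largest $r$ such that $\unit r\le f$ and $\unit r\le_s f$, respectively. Their asymptotic versions are
\[
\wQ(f):=\sup_n Q(f^n)^{1/n},\qquad
\wQ_s(f):=\sup_n Q_s(f^n)^{1/n}.
\]
Both subranks are supermultiplicative, so these suprema are also upper limits. Clearly $\wQ_s(f)\le\wQ(f)\le\dim V$.

The subrank is due to Strassen \cite{str}. Christandl, Fawzi, Ta, and Zuiddam \cite{cftz} introduced $Q_s$ and $\wQ_s$ in order to bound the independence number and the Shannon capacity of hypergraphs better than $Q$ and $\wQ$ do; the cap set problem is one of their motivating examples. The inequality $Q_s(f)\le Q(f)$ can be strict, even for symmetric complex forms (Shitov's example is reported in \cite[Section 2]{cftz}). Generic values of $Q_s$ are studied in \cite{bdns}. The equality $\wQ_s(f)=\wQ(f)$ was proved in \cite[Section 3]{cftz} in two cases, under assumptions on the field that hold for $\mathbb C$: for bilinear forms and for symmetric forms. In \cite[Section 3.1]{cftz} it is conjectured that $\wQ_s(f)<\wQ(f)$ for some forms with $k\ge3$. The conjecture does not name a field, so we decide it for each field. It is false over every algebraically closed field of characteristic $0$ or greater than $k$, which is the setting of the theorem on symmetric forms.

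Our construction has a parallel in the method of Futorny, Horn, and Sergeichuk \cite{fhs}. They solve congruence problems by checking only equivalence, on sparse matrices assembled from blocks with zero diagonal such as
$M=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.
The reduction \cite[Lemma 2.2]{fhs} is classical, and it was extended to multilinear forms in \cite{bs}. It rests on the observation that $R^TAS=B$ implies $S^TAR=B$ if $A$ and $B$ are both symmetric or both skew-symmetric. One then extracts a square root of $SR^{-1}$, which is impossible for rectangular $R$ and $S$. However, the block $M$ can take the place of the square root:
\begin{equation}\label{idea}
\begin{bmatrix}R\\S\end{bmatrix}^T(M\otimes A)
\begin{bmatrix}R\\S\end{bmatrix}=R^TAS+S^TAR=2B.
\end{equation}
The fully symmetric $k$-linear analog of $M$ serves as an auxiliary factor for symmetric forms in \cite{cftz}. We show that a power of an arbitrary form with $\wQ(f)>1$ contains an analog of $M$ that has exactly the symmetries of $f$. (This is in the spirit of the universality theorem of \cite{bdde}, which we do not use.) If $p$ divides the number of these symmetries, then the analog of the factor $2$ in \eqref{idea} vanishes. New obstructions appear in this case, and we find all of them.

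Put $[m]:=\{1,\dots,m\}$. For a list of vectors $y=(y_1,\dots,y_m)$ and a map $\varphi:[k]\to[m]$, write
\[
y_\varphi:=(y_{\varphi(1)},\dots,y_{\varphi(k)}),\qquad
f_\varphi(y):=f(y_\varphi).
\]
If $\varphi$ is surjective, let $Q_\varphi(f)$ be the supremum of those $r$ for which there are vectors $y_{a,j}\in V$ $(a\in[m],\ j\in[r])$ such that
\begin{equation}\label{match}
f_\varphi(y_{1,j_1},\dots,y_{m,j_m})=
\begin{cases}1&\text{if }j_1=\dots=j_m,\\0&\text{otherwise},\end{cases}
\end{equation}
and let $\wQ_\varphi(f):=\sup_nQ_\varphi(f^n)^{1/n}$. Thus $\wQ_{\id}=\wQ$. Taking $y_{a,j}$ independent of $a$, we see that
\begin{equation}\label{upper}
\wQ_s(f)\le\wQ_\varphi(f).
\end{equation}

A permutation $\sigma$ \emph{fixes} a function $h$ if $h(y_\sigma)=h(y)$ for all $y$. The surjections that are \emph{admissible} for $f$ are defined recursively:
\begin{itemize}
\item the identity map of $[k]$ is admissible;
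\item if $\lambda:[k]\to[m]$ is admissible, a permutation $\sigma$ of $[m]$ of order $p$ fixes $f_\lambda$, and $\tau:[m]\to[m']$ is a surjection whose fibers are the orbits of $\sigma$, then $\tau\lambda$ is admissible.
\end{itemize}
If $p=0$ or $p>k$, then only the identity is admissible. For admissible $\lambda$ with $m\ge2$ and perfect $\F$, the number $\wQ_\lambda(f)$ is the ordinary asymptotic subrank of a subarray of the coefficient array of $f$ (Lemma \ref{l_add}). For example, if $p=2$ and $f(x,y,z)=f(y,x,z)$, then identifying the first two arguments is admissible, and $\wQ_\lambda(f)$ is the rank of the matrix $[f(e_i,e_i,e_j)]$, in which $e_1,e_2,\dots$ is a basis of $V$.

Recall that $\F$ is \emph{formally real} if $-1$ is not a sum of squares in $\F$. Our first two theorems are proved in Sections \ref{s_inv} and \ref{s_mod} under the assumption that
\begin{equation}\label{field}
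\text{$k$ is odd or $\F$ is not formally real.}
\end{equation}
It holds for all algebraically closed fields and for all fields of positive characteristic.

\begin{theorem}\label{t_main}
Assume \eqref{field}, and let $f$ be a $k$-linear form over $\F$.

{\rm(a)} We have
\begin{equation}\label{formula}
\wQ_s(f)=\min\{\wQ_\lambda(f)\mid \lambda\text{ is admissible for }f\}.
\end{equation}

{\rm(b)} If no permutation of order $p$ fixes $f$, in particular if $p=0$ or $p>k$, then $\wQ_s(f)=\wQ(f)$.
\end{theorem}

The \emph{symmetry group} $G$ of a nonzero form $f$ consists of the permutations $\pi$ such that $f_\pi=\chi(\pi)f$ for a scalar $\chi(\pi)$. The map $\chi$ is a character of $G$.

\begin{theorem}\label{t_res}
Assume \eqref{field}. Let $\wQ(f)>1$ and let $|G|\ne0$ in $\F$.

{\rm(a)} There is an $N$ such that
\[
g\le f^n\quad\Longrightarrow\quad g\le_s f^{n+N}
\]
for every $n\ge1$ and every form $g$ satisfying $g_\pi=\chi(\pi)^ng$ for all $\pi\in G$.

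{\rm(b)} If $g_\pi=\chi(\pi)g$ for all $\pi\in G$, then $g^n\le f^{n+o(n)}$ if and only if $g^n\le_s f^{n+o(n)}$.
\end{theorem}

The third theorem is proved in Section \ref{s_gap}. We give no formula for $\wQ_s$ when \eqref{field} fails; the last row of the table shows that for $k\ge 4$ such a formula would have to give the Shannon capacity of every graph.

\begin{theorem}\label{t_fields}
Let $k\ge3$.

{\rm(a)} A $k$-linear form over $\F$ with $\wQ_s(f)<\wQ(f)$ exists if and only if either $0<p\le k$, or $k$ is even and $\F$ is formally real.

{\rm(b)} The following table describes these cases:
\[
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|p{8.2cm}|}
\hline
Field & Behavior of $\wQ_s(f)$\\
\hline\hline
$p=k$ & It is $0$ if a $k$-cycle fixes $f$ and $f(x,\dots,x)=0$ for all $x$; otherwise it is $\wQ(f)$.\\
\hline
$0<p<k$ & It takes each nonnegative integer value on forms of arbitrarily large subrank.\\
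\hline
formally real, $k$ even & It can equal the Shannon capacity of any graph, and it equals $2$ on some forms of arbitrarily large subrank.\\
\hline
\end{tabular}
\]
\end{theorem}

\section{Five lemmas}

A \emph{list of degree $n$} is a finite sequence of vectors of $V^{\otimes n}$, $n\ge1$. When we evaluate $f^n$ on such vectors, we usually omit the exponent. Lists of the same length are multiplied termwise, $(y\otimes z)_a:=y_a\otimes z_a$, and then
\begin{equation}\label{mult}
f_\varphi(y\otimes z)=f_\varphi(y)f_\varphi(z)\quad\text{for every }\varphi.
\end{equation}
Thus zeros obtained from different lists can be combined in one list.

The first lemma explains the role of admissible maps. The orbit count in its proof is the usual one behind the Brauer construction in modular representation theory.

\begin{lemma}\label{l_add}
Let $\lambda:[k]\to[m]$ be admissible for $f$, and let $n\ge1$.

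{\rm(a)} The function $(f^n)_\lambda$ is additive in each variable and is fixed by every permutation that fixes $f_\lambda$.

{\rm(b)} The forms $f$ and $f^n$ have the same admissible maps.

{\rm(c)} If $f_\lambda=0$, then $\wQ_\lambda(f)=0$. If $f_\lambda\ne0$ and $m=1$, then $\wQ_\lambda(f)=\infty$. If $m\ge2$ and $\F$ is perfect, then $\wQ_\lambda(f)$ is the asymptotic subrank of the $m$-linear form with coefficients $f_\lambda(e_{j_1},\dots,e_{j_m})$.
\end{lemma}

\begin{proof}
(a) The second assertion follows from the first: a function that is additive in each variable is determined by its values on decomposable tensors, and these are products of values of $f_\lambda$.

We prove additivity by induction. It is clear for the identity. Suppose that it holds for $\lambda$, and let $\sigma$ and $\tau$ be as in the definition of admissibility. Substitute $y+y'$ for the variable of $(f^n)_{\tau\lambda}$ that corresponds to an orbit $O$ of $\sigma$. Additivity of $(f^n)_\lambda$ gives one term for each subset of $O$. Since $\sigma$ fixes $(f^n)_\lambda$, subsets that differ by a power of $\sigma$ give equal terms. Hence all terms except those for $\varnothing$ and $O$ cancel in groups of $p$.

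(b) In view of (a), it suffices to show that a permutation $\sigma$ of order $p$ that fixes $(f^n)_\lambda$ also fixes $h:=f_\lambda$. We may suppose that $h(z)\ne0$ for some $z$. By \eqref{mult},
$h(y_\sigma)h(z_\sigma)^{n-1}=h(y)h(z)^{n-1}$ for all $y$. So $h(y_\sigma)=c\,h(y)$ for a constant $c$. Then $c^p=1$, whence $c=1$.

(c) If $f_\lambda=0$, then $(f^n)_\lambda=0$ by (a). If $m=1$, use the implication
\begin{equation}\label{one}
f(x,\dots,x)=c\ne0\quad\Longrightarrow\quad
f(v,\dots,v)=1\ \text{ for }v:=c^{-1}x^{\otimes k}.
\end{equation}
Let $f_\lambda\ne0$, let $\F$ be perfect, and put $k_a:=|\lambda^{-1}(a)|$. In its $a$th variable, $f_\lambda$ is additive and homogeneous of degree $k_a$. Hence $c\mapsto c^{k_a}$ is an endomorphism of $\F$. It is bijective, since either $\F$ is finite, or $k_a=1$, or $k_a$ is a power of $p$. Applying these automorphisms to the coordinates turns $(f^n)_\lambda$ into the $n$th tensor power of the stated $m$-linear form.
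\end{proof}

The next lemma produces a form with zeros at all positions that have a repeated index. The first construction uses equal power sums, as in the Prouhet--Tarry--Escott problem.

\begin{lemma}\label{l_zero}
{\rm(a)} Suppose that $\F$ is not formally real. Let $\lambda:[k]\to[m]$ be admissible, let $Q_\lambda(f)\ge2$, and let $v\in V$. There is a list $u=(u_1,\dots,u_m)$ of some degree $N$ such that $f_\lambda(u)=1$ and, with $u_0:=v^{\otimes N}$,
\begin{equation}\label{vanish}
f(u_{\psi(1)},\dots,u_{\psi(k)})=0
\end{equation}
for each $\psi:[k]\to\{0,1,\dots,m\}$ whose image contains some but not all of $1,\dots,m$.

{\rm(b)} Suppose that $k$ is odd, $p\ne2$, and $Q(f)\ge2$. There is a list $u=(u_1,\dots,u_k)$ such that $f(u)\ne0$ and $f(u_\psi)=0$ for each nonsurjective $\psi:[k]\to[k]$.
\end{lemma}

\begin{proof}
(a) We first find $c_1,\dots,c_s\in\F$ such that
\[
c_1^d+\dots+c_s^d=-1\qquad(d=1,\dots,k).
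\]
If $p>0$, take $p-1$ ones. Let $p=0$. In a field in which $-1$ is a sum of squares, $-1$ is a sum of $d$th powers for every $d$ \cite{joly}. So for each $d\le k$ there is a finite family of scalars that contains $1$ and whose $d$th powers have sum $0$. Form all products of $k$ factors, one from each family. The resulting family contains $1$, and its first $k$ power sums vanish. Deleting one member equal to $1$ gives $c_1,\dots,c_s$.

Now form a sequence $\xi^1,\dots,\xi^N\in\F^m$ by taking each $x\in\{0,1\}^m$ with an even number of zeros, and taking $c_1x,\dots,c_sx$ for each $x\in\{0,1\}^m$ with an odd number of zeros. For every monomial $\mu$ in $m$ variables with $1\le\deg\mu\le k$,
\begin{equation}\label{moments}
\sum_{j=1}^N\mu(\xi^j)=\sum_{x\in\{0,1\}^m}(-1)^{\#\{a\mid x_a=0\}}\mu(x)=
\begin{cases}1&\text{if $\mu$ involves all variables},\\0&\text{otherwise}.\end{cases}
\end{equation}
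Let $y_{a,1},y_{a,2}$ satisfy \eqref{match} for $\lambda$, and put
\[
u_a:=\sum_{j=1}^N\xi_a^j\;
y_{a,1}^{\otimes(j-1)}\otimes y_{a,2}\otimes y_{a,1}^{\otimes(N-j)}.
\]
By Lemma \ref{l_add}(a), \eqref{match}, and \eqref{moments},
\[
f_\lambda(u)=\sum_j\xi^j_{\lambda(1)}\cdots\xi^j_{\lambda(k)}=1.
\]

Let $\psi$ be as in the statement, and let $I:=\{i\mid\psi(i)\ne0\}$. Expanding by multilinearity, we write the left side of \eqref{vanish} as
\[
\sum_{j:I\to[N]}\gamma(j)\prod_{i\in I}\xi^{j(i)}_{\psi(i)}.
\]
The form $f^N$ and the vector $u_0$ are invariant under permutations of the tensor factors, so $\gamma(j)$ depends only on the partition of $I$ into the fibers of $j$. By M\"obius inversion, $\gamma$ is a linear combination of the indicator functions of the conditions ``$j$ is constant on each block of $P$'', in which $P$ ranges over the partitions of $I$. If $\gamma$ is replaced by one of these functions, then the sum becomes
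\[
\prod_{B\in P}\Bigl(\sum_{j=1}^N\prod_{i\in B}\xi^j_{\psi(i)}\Bigr).
\]
This product is nonempty, and each of its factors is zero by \eqref{moments}.

(b) Let $y_{i,1},y_{i,2}$ satisfy \eqref{match} for the identity map. For distinct $a,b\in[k]$, define a list $z$ of degree $2$ by
\[
z_i:=y_{i,1}\otimes y_{i,2}\pm y_{i,2}\otimes y_{i,1},
\]
with the minus sign exactly when $i\in\{a,b\}$. Then $f(z)=2$. Interchanging the two tensor factors shows that $f(z_\psi)=0$ if $|\psi^{-1}(\{a,b\})|$ is odd. Since $k$ is odd, each nonsurjective $\psi$ has an empty fiber and a fiber of odd size. So the product of the lists $z$ over all pairs $\{a,b\}$ is the required list.
\end{proof}

\begin{lemma}\label{l_prop}
Let $f$ and $g$ be $k$-linear forms on $V$. If $f$ vanishes at every point of $V^k$ at which $g$ vanishes, then $f$ is a scalar multiple of $g$.
\end{lemma}

\begin{proof}
Use induction on $k$, starting with the trivial case $k=0$. For each $y\in V$, the form $f(\,\cdot\,,\dots,\cdot\,,y)$ is a multiple of $g(\,\cdot\,,\dots,\cdot\,,y)$. Hence
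$g(\,\cdot\,,\dots,\cdot\,,y)\mapsto f(\,\cdot\,,\dots,\cdot\,,y)$
is a well-defined linear operator on the space of all $g(\,\cdot\,,\dots,\cdot\,,y)$. Every nonzero vector is an eigenvector of this operator, so it is scalar.
\end{proof}

Let $\lambda:[k]\to[m]$ be admissible, and let $\Gamma$ be a group of permutations of $[m]$. For each list $y$ of length $m$ and of any degree, define
\begin{equation}\label{trace}
T(y):=\sum_{\pi\in\Gamma}f_\lambda(y_\pi).
\end{equation}

\begin{lemma}\label{l_ded}
Suppose that no element of $\Gamma$ of order $p$ fixes $f_\lambda$. There is a finite set $Z$ of lists with the following property: if $f_\lambda(y)\ne0$, then $T(y\otimes z)\ne0$ for some $z\in Z$.
\end{lemma}

\begin{proof}
The functions $\omega_\pi(z):=f_\lambda(z_\pi)$ are multiplicative on the semigroup of lists of length $m$. By Lemma \ref{l_add}(a), $\omega_\pi=\omega_{\id}$ if and only if $\pi$ fixes $f_\lambda$. Such $\pi\in\Gamma$ form a subgroup $\Gamma_0$, and $|\Gamma_0|\ne0$ in $\F$ by Cauchy's theorem. If we collect equal functions in
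\[
T(y\otimes z)=\sum_{\pi\in\Gamma}\omega_\pi(y)\,\omega_\pi(z),
\]
then $\omega_{\id}(z)$ has the nonzero coefficient $|\Gamma_0|f_\lambda(y)$. Distinct nonzero multiplicative functions on a semigroup are linearly independent (Dedekind's lemma), so $T(y\otimes z)\ne0$ for some $z$. It remains to choose $Z$ so that the vectors $(\omega_\pi(z))_{\pi\in\Gamma}$ with $z\in Z$ span the same subspace of $\F^\Gamma$ as all such vectors.
\end{proof}

\begin{lemma}\label{l_one}
If $f_\lambda\ne0$ for every admissible $\lambda$, then $\unit1\le_s f^n$ for some $n$.
\end{lemma}

\begin{proof}
Take an admissible $\lambda:[k]\to[m]$ with the least $m$. No permutation of order $p$ fixes $f_\lambda$, so Lemma \ref{l_ded} applies to the group of all permutations of $[m]$ and gives a list $z$ with $T(z)\ne0$. By additivity and inclusion--exclusion,
\[
T(z)=\sum_{J\subseteq[m]}(-1)^{m-|J|}f(x_J,\dots,x_J),\qquad x_J:=\sum_{a\in J}z_a.
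\]
One of the summands is nonzero, and we apply \eqref{one}.
\end{proof}

\section{Forms whose symmetry group has invertible order}\label{s_inv}

This section contains the proof of Theorem \ref{t_res} and the proof of Theorem \ref{t_main} in characteristic $0$.

\begin{proof}[Proof of Theorem \ref{t_res}]
(a) Some power of $f$ has subrank at least $2$. By \eqref{field}, one of the two parts of Lemma \ref{l_zero} applies to this power, with $\lambda=\id$ in part (a). So there is a list $u$ of length $k$ such that $f(u)\ne0$ and $f(u_\psi)=0$ whenever $\psi:[k]\to[k]$ is not a permutation.

If $\pi$ is a permutation outside $G$, then Lemma \ref{l_prop} gives a list $z$ with $f(z_\pi)=0$ and $f(z)\ne0$. Multiply $u$ by one such list for each $\pi\notin G$, take the $(k!)$th tensor power of the result, and rescale its first vector. We obtain a list, again denoted by $u$, whose degree $N$ satisfies $\chi^N=1$ and for which
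\begin{equation}\label{model}
f(u_\psi)=\begin{cases}|G|^{-1}&\text{if }\psi\in G,\\0&\text{otherwise}.\end{cases}
\end{equation}
This array is the analog of the block $M$ in \eqref{idea}.

Let $g(x_1,\dots,x_k)=f^n(S_1x_1,\dots,S_kx_k)$. The maps $S_i$ can be permuted by any $\pi\in G$. Indeed, for $y_a:=S_ax_{\pi^{-1}(a)}$ we have
\[
f^n(S_{\pi(1)}x_1,\dots,S_{\pi(k)}x_k)=f^n(y_\pi)
=\chi(\pi)^nf^n(y)=\chi(\pi)^ng(x_{\pi^{-1}})=g(x).
\]
Define $Sx:=\sum_aS_ax\otimes u_a$. By \eqref{model},
\[
f^{n+N}(Sx_1,\dots,Sx_k)
=\frac1{|G|}\sum_{\pi\in G}f^n(S_{\pi(1)}x_1,\dots,S_{\pi(k)}x_k)
=g(x_1,\dots,x_k).
\]

(b) Let $g^n\le f^{n'}$ with $n'=n+o(n)$. Since $f^{n'}\le f^{n'+1}$, we may assume that $n'\equiv n\pmod{k!}$. Then (a) gives $g^n\le_sf^{n'+N}$. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main} for $p=0$]
We must show that $\wQ_s(f)\ge\wQ(f)$, and we may suppose that $f\ne0$. Lemma \ref{l_one} gives $\wQ_s(f)\ge1$, which settles the case $\wQ(f)=1$. If $\wQ(f)>1$, then Theorem \ref{t_res}(a) gives $Q_s(f^{n+N})\ge Q(f^n)$ for all multiples $n$ of $k!$. Now let $n\to\infty$.
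\end{proof}

\section{Forms over fields of positive characteristic}\label{s_mod}

Here we complete the proof of Theorem \ref{t_main}. Part (b) is a special case of (a), so it remains to prove \eqref{formula} for $p>0$.

Denote the right side of \eqref{formula} by $q$. In view of \eqref{upper}, we need only show that $\wQ_s(f)\ge q$. If $q>0$, then $\wQ_s(f)\ge1$ by Lemmas \ref{l_add}(c) and \ref{l_one}. So we suppose that $q>1$.

By Lemma \ref{l_add}(b) and supermultiplicativity, replacing $f$ by $f^n$ raises both sides of \eqref{formula} to the $n$th power. Hence we assume throughout this section that $Q_\lambda(f)\ge2$ for every admissible $\lambda$ and that
\[
f(v,\dots,v)=1\quad\text{for a fixed }v\in V.
\]

\subsection{Arbitrary identifications of arguments}

Let $\varphi:[k]\to[l]$ be any surjection with $l\ge2$. Among the factorizations
\[
\varphi=\tau\lambda,\qquad \lambda:[k]\to[m]\text{ admissible},\quad\tau:[m]\to[l],
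\]
choose one with the least $m$. Let $\Gamma$ be the group of permutations $\pi$ of $[m]$ with $\tau\pi=\tau$. No element of $\Gamma$ of order $p$ fixes $f_\lambda$, since otherwise we could collapse its orbits and decrease $m$. Define $T$ by \eqref{trace}, take $Z$ from Lemma \ref{l_ded}, and take $u$ from Lemma \ref{l_zero}(a).

For each list $y$ of length $m$, define a list $\hat y$ of length $l$ by
\[
\hat y_b:=\sum_{a\in\tau^{-1}(b)}u_a\otimes y_a.
\]
By additivity, $f_\varphi(\hat y)=f_\lambda(\hat y_\tau)$ is the sum of $f_\lambda(u_\rho)f_\lambda(y_\rho)$ over all maps $\rho:[m]\to[m]$ with $\tau\rho=\tau$. The terms with nonsurjective $\rho$ vanish by \eqref{vanish}. Therefore
\begin{equation}\label{hat}
f_\varphi(\hat y)=T(u\otimes y).
\end{equation}

\begin{lemma}\label{l_all}
We have $\wQ_\varphi(f)\ge q$ for every surjection $\varphi:[k]\to[l]$ with $l\ge2$.
\end{lemma}

\begin{proof}
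First, the ones in \eqref{match} can be replaced by arbitrary nonzero scalars. More precisely, suppose that vectors of degree $n$ satisfy \eqref{match} with nonzero diagonal values $c_1,\dots,c_s$. Form their tensor products along all words of length $skt$ in which each index from $[s]$ occurs $kt$ times. There are $s^{skt-o(t)}$ such words. All diagonal values are now equal to $c^k$ with $c:=(c_1\cdots c_s)^t$, and we make them $1$ by dividing all vectors by $c$. Hence $\wQ_\varphi(f)\ge s^{1/n}$.

Call $\pi\in\Gamma$ \emph{removable} if there is a list $y$ with $f_\lambda(y_\pi)=0$ and $f_\lambda(y)\ne0$. By \eqref{mult}, there is one list $u'$ such that $f_\lambda(u')\ne0$ and $f_\lambda(u'_\pi)=0$ for all removable $\pi$. If $\pi$ is not removable, then $f_\lambda(y)=0$ implies $f_\lambda(y_{\pi^{-1}})=0$. Since $\pi$ is a power of $\pi^{-1}$, it also implies $f_\lambda(y_\pi)=0$. Consequently, for all lists $y$ and $z$,
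\begin{equation}\label{off}
f_\lambda(y)=0\quad\Longrightarrow\quad T(u\otimes u'\otimes y\otimes z)=0.
\end{equation}

Let $1<\theta<q$. For arbitrarily large $n$ there are vectors $y_{a,j}\in V^{\otimes n}$ that satisfy \eqref{match} for $\lambda$ with $r\ge\theta^n$. For $z\in Z$, put
\[
Y_{b,j}:=\sum_{a\in\tau^{-1}(b)}u_a\otimes u'_a\otimes y_{a,j}\otimes z_a
\qquad(b\in[l],\ j\in[r]).
\]
By \eqref{hat},
\[
f_\varphi(Y_{1,j_1},\dots,Y_{l,j_l})=T(u\otimes u'\otimes y\otimes z),
\qquad y_a:=y_{a,j_{\tau(a)}}.
\]
This value is zero by \eqref{off} unless $j_1=\dots=j_l$. For each common value $j$ of these indices, it is nonzero for some $z\in Z$ by Lemma \ref{l_ded}. One $z$ serves at least $r/|Z|$ values of $j$, and we keep only these values. The degree of the vectors $Y_{b,j}$ is $n+O(1)$, so the first paragraph gives
\[
\wQ_\varphi(f)\ge(\theta^n/|Z|)^{1/(n+O(1))}.
\]
Let $n\to\infty$ and then $\theta\to q$.
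\end{proof}

\begin{lemma}\label{l_two}
We have $\unit2\le_sf^e$ for some $e$.
\end{lemma}

\begin{proof}
By \eqref{mult}, it suffices to find, for each surjection $\varphi:[k]\to[2]$, a list $(w_1,w_2)$ such that
\begin{equation}\label{pair}
f(w_1,\dots,w_1)=f(w_2,\dots,w_2)=1,\qquad f_\varphi(w_1,w_2)=0.
\end{equation}
Lemma \ref{l_ded} and \eqref{hat} give a list $z$ with $c:=f_\varphi(\hat z)\ne0$. Let $y:=(-z_1,z_2,\dots,z_m)$. Then $f_\varphi(\hat y)=-c$, and so
\[
f_\varphi(Y)=-1\quad\text{for }Y:=c^{-1}\hat y\otimes\hat z^{\otimes(k-1)}.
\]
Each $Y_b$ is a sum of vectors of the form $u_a\otimes(\cdots)$ with $a\in\tau^{-1}(b)$. Let $w$ be the tensor power of $v$ that has the same degree as $Y$; it has the form $u_0\otimes(\cdots)$. Put $w_b:=w+Y_b$ for $b=1,2$.

Expand $f(w_b,\dots,w_b)$ by multilinearity. Since $\tau^{-1}(b)\ne[m]$, all terms except $f(w,\dots,w)=1$ vanish by \eqref{vanish}.

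Next, expand $f_\varphi(w_1,w_2)=f_\lambda(w_{\tau(1)},\dots,w_{\tau(m)})$ by additivity in its $m$ variables. A term with $w$ in some but not all of these variables involves at least one and at most $m-1$ of $u_1,\dots,u_m$, so it vanishes by \eqref{vanish}. What remains is $f(w,\dots,w)+f_\varphi(Y)=0$. This proves \eqref{pair}.
\end{proof}

\subsection{The ring of arrays}

Fix $r\ge1$. The \emph{array} of a list $w$ of length $r$ is the function $\varphi\mapsto f(w_\varphi)$ on the set of all maps $\varphi:[k]\to[r]$. Let $\mathcal R$ be the set of arrays of all lists of length $r$. We say that $\varphi$ and $\varphi'$ are \emph{linked} if the same arrays from $\mathcal R$ vanish at $\varphi$ and at $\varphi'$.

\begin{lemma}\label{l_ring}
{\rm(a)} The sum of the arrays of $s$ lists of degree at most $n$ is the array of a list of degree $n+e\lceil\log_2s\rceil$.

{\rm(b)} Linked maps have the same image, and an array from $\mathcal R$ that equals $1$ at one of them equals $1$ at the other.

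{\rm(c)} $\mathcal R$ is a ring under pointwise operations, and it contains the indicator function $1_C$ of each class $C$ of linked maps.
\end{lemma}

\begin{proof}
Multiplying a list by $(v,\dots,v)$ increases its degree and does not change its array. So we may suppose that the lists $w^1,\dots,w^s$ in (a) have degree $n$. By Lemma \ref{l_two}, there are vectors $d_1,\dots,d_s$ of degree $e\lceil\log_2s\rceil$ on which $f$ is the unit form. The list $w_j:=\sum_iw^i_j\otimes d_i$ has the required array. This proves (a).

By (a) and \eqref{mult}, $\mathcal R$ is closed under sums and products. It is closed under negation because $p>0$. It contains each constant $c^k$, which is the array of $(cv,\dots,cv)$. Thus $\mathcal R$ is a ring with identity.

The image of the evaluation $\mathcal R\to\F$ at $\varphi$ is a subring that contains all $k$th powers. It is a field, since $a^{-1}=a^{k-1}(a^{-1})^k$. Hence the kernels of the evaluations are maximal ideals, and distinct classes correspond to distinct ideals. The Chinese remainder theorem gives (c).

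The second assertion in (b) follows by subtracting the constant $1$. Applying it to the list in which $w_j=v$ for $j$ in the image of $\varphi$ and $w_j=0$ otherwise, we obtain the first assertion.
\end{proof}

\subsection{Elimination of the off-diagonal entries}

For any map $\varphi$, put $\delta(\varphi):=1$ if $\varphi$ is constant and $\delta(\varphi):=0$ otherwise. A list is \emph{$l$-diagonal} if its array agrees with $\delta$ on all maps that take at most $l$ values. Let $q_l$ be the supremum of $r^{1/n}$ over all $l$-diagonal lists of length $r$ and degree $n$. Then $q_k=\wQ_s(f)$, and the lists $(v,\dots,v)$ show that $q_1=\infty$. We prove by induction that $q_l\ge q$.

Let $2\le l\le k$ and $1<\theta<q$. By the induction hypothesis, Lemma \ref{l_all}, and passage to a common multiple of the degrees, there are $n$ and $r\ge\theta^n$ such that
\begin{itemize}
\item there is an $(l-1)$-diagonal list $w$ of length $r$ and degree $n$, and
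\item $Q_\varphi(f^n)\ge r$ for every surjection $\varphi:[k]\to[l]$.
\end{itemize}
Denote the array of $w$ by $E$.

Let $C$ be a class of linked maps $[k]\to[r]$ that take exactly $l$ values, and let $J$ be their common image. By Lemma \ref{l_ring}(c), there is a list $z^C$ whose array is $-E\cdot1_C$. Choose one $\varphi\in C$. There are vectors $y^C_{j,i}\in V^{\otimes n}$ $(j\in J,\ i\in[r])$ such that
\begin{equation}\label{prefix}
f\bigl(y^C_{\varphi(1),\,\iota\varphi(1)},\dots,y^C_{\varphi(k),\,\iota\varphi(k)}\bigr)=\delta(\iota)
\quad\text{for all }\iota:J\to[r].
\end{equation}
Put $y^C_{j,i}:=0$ for $j\notin J$. For fixed $\iota$, the left side of \eqref{prefix} is the value at $\varphi$ of an array from $\mathcal R$, and this value is $0$ or $1$. By the definition of linked maps and Lemma \ref{l_ring}(b), \eqref{prefix} holds for \emph{every} $\varphi\in C$.

Let $t\ge1$. We define lists $W$ and $W^{C,s}$ $(s\in[t])$, indexed by the words $\alpha=(\alpha_1,\dots,\alpha_t)\in[r]^t$, as follows:
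\begin{align*}
W_\alpha&:=w_{\alpha_1}\otimes\dots\otimes w_{\alpha_t},\\
W^{C,s}_\alpha&:=y^C_{\alpha_s,\alpha_1}\otimes\dots\otimes y^C_{\alpha_s,\alpha_{s-1}}
\otimes z^C_{\alpha_s}\otimes w_{\alpha_{s+1}}\otimes\dots\otimes w_{\alpha_t}.
\end{align*}
Let us evaluate their arrays at a map $\Phi=(\varphi_1,\dots,\varphi_t):[k]\to[r]^t$ that takes at most $l$ values. The array of $W$ gives $E(\varphi_1)\cdots E(\varphi_t)$.

The array of $W^{C,s}$ vanishes at $\Phi$ unless $\varphi_s\in C$. If $\varphi_s\in C$, then $\varphi_s$ takes $l$ values, so it has the same fibers as $\Phi$. Hence each $\varphi_i$ has the form $\iota\varphi_s$, and $\delta(\iota)=\delta(\varphi_i)$. By \eqref{prefix}, the value of the array is
\[
-\delta(\varphi_1)\cdots\delta(\varphi_{s-1})\,E(\varphi_s)\,E(\varphi_{s+1})\cdots E(\varphi_t).
\]
Now $E=\delta$ on maps with fewer than $l$ values, and $\delta=0$ on maps with exactly $l$ values. So the sum over all classes $C$, for fixed $s$, is
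\[
\delta(\varphi_1)\cdots\delta(\varphi_{s-1})\,
\bigl(\delta(\varphi_s)-E(\varphi_s)\bigr)\,E(\varphi_{s+1})\cdots E(\varphi_t).
\]
The sum of these expressions over $s$ telescopes to
$\delta(\Phi)-E(\varphi_1)\cdots E(\varphi_t)$.

Therefore the sum of the arrays of $W$ and of all $W^{C,s}$ agrees with $\delta$ on all maps with at most $l$ values. There are $O(t)$ summands, each of degree at most $nt+O(1)$, with constants that do not depend on $t$. Lemma \ref{l_ring}(a), with $r^t$ in place of $r$, gives an $l$-diagonal list of length $r^t$ and degree $nt+O(\log t)$. Letting $t\to\infty$, we get $q_l\ge r^{1/n}\ge\theta$. Hence $q_l\ge q$.

For $l=k$ this is the inequality $\wQ_s(f)\ge q$, which proves Theorem \ref{t_main}.

\section{Forms for which the two invariants differ}\label{s_gap}

\begin{proof}[Proof of Theorem \ref{t_fields}]
The ``only if'' part of (a) is Theorem \ref{t_main}(b). The examples below prove the ``if'' part together with (b).

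Let $0<p\le k$, $s\ge0$, and $r\ge1$. On the space $\F^s\oplus\F^{k\times r}$, consider the form
\[
f:=\unit s+\sum_{i=0}^{p-1}g_{\sigma^i},\qquad
g(x_1,\dots,x_k):=\sum_{j=1}^rx_1(1,j)\cdots x_k(k,j),
\]
in which $\sigma$ is the cycle $(1\,2\,\dots\,p)$, $\unit s$ depends on the first summand of the space, and $g$ depends on the second. Restricting the $i$th argument to the $i$th row of $\F^{k\times r}$ for each $i$ shows that $Q(f)\ge r$. Clearly $Q_s(f)\ge s$.

The permutation $\sigma$ fixes $f$, so a surjection $\lambda$ that identifies only $1,\dots,p$ is admissible. Moreover, $f_\lambda=\unit s_\lambda+p\,g_\lambda=\unit s_\lambda$. If $s=0$, then $\wQ_s(f)=0<\wQ(f)$ by \eqref{upper} and Lemma \ref{l_add}(c). If $p<k$, then $(f^n)_\lambda$ has at least two variables, and by Lemma \ref{l_add}(a) it is a sum of $s^n$ products of functions of one variable. Comparing matrix ranks in \eqref{match} gives $Q_\lambda(f^n)\le s^n$. Hence $\wQ_s(f)=s$, which proves the second row of the table.

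If $p=k$, then the permutations of order $p$ are the $k$-cycles. So the only map besides the identity that can be admissible is the constant map, and it is admissible exactly when a $k$-cycle fixes $f$. The first row follows from Theorem \ref{t_main}(a) and Lemma \ref{l_add}(c).

Finally, let $\F$ be formally real and let $k\ge4$ be even. We encode a graph by a form, much as it is encoded by an operator system in \cite{dsw}. For a graph $H$, define a form on the space of $\F$-valued functions on its vertices by
\[
f_H(x_1,\dots,x_k):=\sum_{(a,b)}x_1(a)x_2(a)\,x_3(b)\cdots x_k(b),
\]
in which the sum is over all ordered pairs of equal or adjacent vertices. On the coordinate subspace of an independent set, $f_H$ is the unit form. Conversely, suppose that $f_H$ is the unit form on vectors $v_1,\dots,v_r$. For $i\ne j$,
\[
0=f_H(v_i,v_i,v_j,\dots,v_j)=\sum_{(a,b)}v_i(a)^2v_j(b)^{k-2}
\]
is a sum of squares, so all of its terms vanish. Choosing one vertex in the support of each $v_i$ gives an independent set of size $r$. Thus $Q_s(f_H)$ is the independence number of $H$. The form $(f_H)^n$ corresponds to the $n$th strong power of $H$, so $\wQ_s(f_H)$ is the Shannon capacity of $H$.

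Let $H$ consist of two cliques of size $r\ge2$ joined by a perfect matching. It is covered by two cliques and has two nonadjacent vertices, so its Shannon capacity is $2$. Restricting $x_1,x_2$ to the first clique and $x_3,\dots,x_k$ to the second gives $Q(f_H)\ge r$. This proves the last row.
\end{proof}

\begin{remark}
The bound of \cite{cftz} on the Shannon capacity of a directed $k$-uniform hypergraph is $\wQ_s(f)$, in which $f$ is a form whose diagonal coefficients are $1$ and whose other nonzero coefficients correspond to edges. Under \eqref{field}, Theorems \ref{t_main} and \ref{t_fields} show that for $k\ge3$ this bound equals $\wQ(f)$ unless $0<p<k$ and a permutation of order $p$ fixes $f$. For example, the cap set form
\[
f(x,y,z)=\sum_{a,b,c\in\F_3,\ a+b+c=0}x(a)y(b)z(c)
\]
over $\F_3$ has $p=k=3$, so it is not covered by the theorem of \cite{cftz} on symmetric forms. Its asymptotic subrank is $2.755\ldots$ (see \cite{cvz}), the constant in the bound of Ellenberg and Gijswijt \cite{eg}. By the first row of the table, its asymptotic symmetric subrank is the same number, and so it gives no improvement of that constant.
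\end{remark}

\end{document}
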